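# A short proof of dispersive decay for the Dirac equation with a domain wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraisler, Sagiv and Weinstein proved a dispersive estimate for one-dimensional Dirac operators with a domain wall, uniformly in the dislocation parameter. We give a short proof that uses no scattering theory and no stationary phase. A parity argument obtains the spectral density from the sine transform, and two integrations by parts give the estimate. The proof lowers the loss of derivatives from $3/2+\varepsilon$ to the optimal $1+\varepsilon$. A separate argument from the same formula reduces the spatial weights from $\langle x\rangle^{-2}$ to $\langle x\rangle^{-1}$, with a loss of $3/2$ derivatives. This answers a question of those authors.

## 1. Results

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and let $\langle x\rangle=(1+x^2)^{1/2}$. For $\tau\in[0,2\pi]$ put

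$$
D=i\sigma_3\partial_x+m(x),\qquad
m(x)=\begin{cases}m_-=\sigma_1,&x<0,\\[2pt]
m_+=\begin{pmatrix}0&e^{-i\tau}\\ e^{i\tau}&0\end{pmatrix},&x\ge0.\end{cases}
$$

This operator is self-adjoint on $L^2(\mathbb R;\mathbb C^2)$ with domain $H^1$. Let $P_{ac}$ be the projection onto its absolutely continuous subspace, and write

$$
s=\sin(\tau/2),\qquad c=|\cos(\tau/2)|.
$$

**Theorem 1.** *For every $a>1$ there is a constant $C_a$ such that, for all $\tau\in[0,2\pi]$ and $t\in\mathbb R$,*

$$
\big\|\langle x\rangle^{-2}e^{-itD}P_{ac}\langle D\rangle^{-a}\langle x\rangle^{-2}\big\|_{L^1\to L^\infty}
\le \frac{C_a}{\langle t\rangle^{1/2}\,(1+s^2|t|)}.
$$

The case $a=3/2+\varepsilon$ is the main theorem of Kraisler, Sagiv and Weinstein [KSW, Theorem 1.2]. Sections 2 and 3 contain the whole proof of Theorem 1. They use only the spectral theorem, the Fourier transform and calculus.

Section 4 proves the following supplement, which is not needed for Theorem 1.

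**Theorem 2.** *For every $a\ge3/2$ there is a constant $C_a$ such that, for all $\tau\in[0,2\pi]$ and $t\in\mathbb R$,*

$$
\big\|e^{-itD}P_{ac}\langle D\rangle^{-a}\big\|_{L^1\to L^\infty}\le \frac{C_a}{\langle t\rangle^{1/2}},
\tag{1}
$$

$$
\big\|\langle x\rangle^{-1}e^{-itD}P_{ac}\langle D\rangle^{-a}\langle x\rangle^{-1}\big\|_{L^1\to L^\infty}
\le \frac{C_a}{\langle t\rangle^{1/2}\,(1+s^2|t|)}.
\tag{2}
$$

### Previous work

The proof in [KSW] constructs Jost solutions, the resolvent and its boundary values, and the transmission and reflection coefficients. It then splits Stone's formula into high and low energies. The high energies are treated by a dyadic decomposition and van der Corput's lemma, and the low energies by two further estimates.

For $a>3/2$, [KSW, Theorem 1.6] also gives (1) with a constant depending on $\tau$, and (2) for $\tau$ in compact subsets of $(0,2\pi)$. Whether linear weights suffice uniformly in $\tau$ is posed as an open problem in [KSW, Remark 1.3].

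Erdoğan and Green [EG] treat decaying perturbations of a constant mass. Hameedi, Sagiv and Weinstein [HSW] obtained a weaker local decay estimate for a sign-changing mass by squaring the operator and using bounds for Schrödinger wave operators.

More recently, Erdoğan, Kraisler and Sagiv [EKS] treated general real masses tending to $\pm m_\infty$, the analogue of $\tau=\pi$. For $a>3/2$ they prove the unweighted rate $t^{-1/2}$, and the linearly weighted rate $t^{-3/2}$ when there is no threshold resonance. They use supersymmetry, Jost solutions and Wiener's lemma. These estimates concern a fixed operator and do not give the transition as $\tau\to0$. I know of no earlier proof of the uniform estimate other than that of [KSW].

### What is new

The simplification comes from two observations.

1. On odd functions, $D^2$ is the free operator $1-\partial_x^2$, and a first-order operator commuting with $D^2$ exchanges odd and even functions. So the sine transform gives the spectral density, as a product of three elementary matrices.
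2. If $\rho(\omega)$ is the weighted spectral density, then $\rho+s^2\rho'$ has at worst an inverse square root singularity at the threshold, uniformly in $\tau$. Its Fourier transform is $(1+is^2t)\hat\rho(t)$. This gives both decay rates and the transition between them at once.

The range $1<a\le3/2$ in Theorem 1 also appears to be new, as do the uniformity in $\tau$ and the endpoint $a=3/2$ in Theorem 2.

The commutation method behind the first observation is classical [D], [T, Chapter 5]. Lemma 4 is a standard estimate of the kind used by Jensen and Kato [JK]. We prove what we need of both.

**Conventions.** For a matrix, $|\cdot|$ is the operator norm, and scalars are identified with multiples of the identity. Implied constants depend only on $a$. Kernel identities are understood by testing against compactly supported functions.

## 2. The spectral density

Write $m(x)=M+N\operatorname{sgn}x$, where $M=\frac12(m_++m_-)$ and $N=\frac12(m_+-m_-)$. These matrices are off-diagonal, and $MN+NM=\frac12(m_+^2-m_-^2)=0$. Thus

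$$
\sigma_3,\ M,\ N\ \text{ are Hermitian and pairwise anticommute},\qquad
\sigma_3^2=1,\quad M^2=c^2,\quad N^2=s^2.
\tag{3}
$$

We use nothing else about these matrices. The relations (3) survive a change of all three signs, so everything we prove for $D$ also holds for $-D$. It therefore suffices to study positive energies.

For $\omega>1$ set

$$
k=\sqrt{\omega^2-1},\qquad
Y(x)=i\sigma_3\cos kx+(\omega+m(x))\frac{\sin kx}{k},\qquad
B=k(\omega+M)^{-1}.
$$

**Proposition 3.** *If $g$ is a bounded Borel function with compact support in $(1,\infty)$, then $g(D)$ has kernel*

$$
\frac1{2\pi}\int_1^\infty g(\omega)\,Y(x)\,B\,Y(y)^*\,d\omega.
\tag{4}
$$

*Moreover, $P_{ac}=\mathbf 1_{(1,\infty)}(D)+\mathbf 1_{(1,\infty)}(-D)$.*

*Proof.* Let $\Pi$ be the orthogonal projection onto odd functions, and let $E=(1-\partial_x^2)^{1/2}$. Let $F$ be any bounded Borel function with compact support.

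**Odd functions.** If $f\in H^2$ is odd, then $f(0)=0$. Hence $mf\in H^1$ and $(mf)'=mf'$, so $D^2f=f-f''$. It follows that $D^2$ and $E^2$ have the same resolvent on the odd subspace. Therefore

$$
F(|D|)\Pi=F(E)\Pi,\qquad\text{with kernel}\quad
\frac1\pi\int_0^\infty F(\omega)\sin kx\,\sin ky\,dk .
\tag{5}
$$

**Even functions.** The operator

$$
Q=D-M=i\sigma_3\partial_x+N\operatorname{sgn}x
$$

is self-adjoint on $H^1$ and reverses parity, so $Q(1-\Pi)=\Pi Q$. It anticommutes with $M$, so $D^2=Q^2+c^2$. In particular, $F(|D|)$ is a function of $Q$. Hence, on $H^1$,

$$
(D^2-c^2)F(|D|)(1-\Pi)=QF(|D|)Q(1-\Pi)=Q\,F(E)\Pi\,Q.
\tag{6}
$$

**The kernel.** Suppose now that $F$ has compact support in $(1,\infty)$. Apply (6) to $F(\omega)/(\omega^2-c^2)$ and add (5). This shows that $F(|D|)$ has kernel $\frac1\pi\int_0^\infty F(\omega)e(x,y)\,dk$, where

$$
e(x,y)=\sin kx\,\sin ky+\frac{q(x)q(y)^*}{\omega^2-c^2},\qquad
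q(x)=Q\sin kx=i\sigma_3k\cos kx+N\sin k|x|.
$$

Since $g$ is supported in positive energies, $2g(D)=g(|D|)+D\,F(|D|)$ with $F(\omega)=g(\omega)/\omega$. The function $e$ is Lipschitz in $x$, so we may apply $D$ under the integral. Thus $g(D)$ has kernel

$$
\frac1{2\pi}\int_0^\infty g(\omega)\,(D_x+\omega)e(x,y)\,\frac{dk}{\omega}.
$$

By (3), $Qq=(\omega^2-c^2)\sin kx$ and $Mq=-qM$. Consequently

$$
(D+\omega)\sin kx=q+(\omega+M)\sin kx=kY,\qquad
(D+\omega)q=kY\,(\omega-M).
\tag{7}
$$

Since $(\omega-M)/(\omega^2-c^2)=(\omega+M)^{-1}$, we get

$$
\begin{aligned}
(D_x+\omega)e(x,y)&=kY(x)(\omega+M)^{-1}\big[(\omega+M)\sin ky+q(y)^*\big]\\
&=k\,Y(x)BY(y)^*.
\end{aligned}
$$

As $k\,dk/\omega=d\omega$, this proves (4).

**The projection.** By (4), applied to $D$ and $-D$, the spectral measure of $D$ is absolutely continuous outside $[-1,1]$. For $F=\mathbf 1_{[0,1]}$ we have $F(E)=0$, so (5) and (6) give $(D^2-c^2)\mathbf 1_{[-1,1]}(D)=0$. Inside $[-1,1]$ the spectral measure is therefore carried by $\{-c,c\}$. ∎

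## 3. Proof of Theorem 1

Let $v=k/\omega\in(0,1)$ be the group velocity. Note that $v^2=1-\omega^{-2}$ is comparable to $\min(1,\omega-1)$. In this section primes denote derivatives in $\omega$.

**Lemma 4.** *Let $a>1$, and let $f\in C^1(1,\infty)$ satisfy $|f|\lesssim\omega^{-a}v^{-1}$ and $|f'|\lesssim\omega^{-a}v^{-3}$. Then*

$$
\Big|\int_1^\infty e^{-it\omega}f(\omega)\,d\omega\Big|\lesssim\langle t\rangle^{-1/2}.
$$

*Proof.* We have $\int|f|\lesssim1$, which settles $|t|\le1$. Otherwise put $\delta=1/|t|$ and integrate by parts on $(1+\delta,\infty)$. The integral is bounded by

$$
\int_1^{1+\delta}|f|+\delta\,|f(1+\delta)|+\delta\int_{1+\delta}^\infty|f'|\ \lesssim\ \delta^{1/2}.\qquad ∎
$$

Fix $x,y\in\mathbb R$ and set

$$
\rho(\omega)=\langle x\rangle^{-2}\langle y\rangle^{-2}\langle\omega\rangle^{-a}\,Y(x)BY(y)^*.
$$

For a positive function $\mu$, write

$$
f\prec\mu\quad\text{if}\quad|f^{(j)}|\lesssim\mu\,v^{-2j}\ \text{ for } j=0,1,2.
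$$

By Leibniz's rule, $f_1\prec\mu_1$ and $f_2\prec\mu_2$ imply $f_1f_2\prec\mu_1\mu_2$. So we can estimate $\rho$ one factor at a time. Clearly $\langle\omega\rangle^{-a}\prec\omega^{-a}$ and $\omega+m(x)\prec\omega$.

**The factor $B$.** If $|b|\le1$, then $\omega+b\ge\omega-1\ge v^2/2$. Hence $(\omega+b)^p\prec(\omega+b)^p$ for $|p|\le1$. Since $k=(\omega-1)^{1/2}(\omega+1)^{1/2}$, this gives $k^{\pm1}\prec k^{\pm1}$. After diagonalizing $M$, it also gives

$$
B\prec\frac{k}{\omega-c}=\frac{k(\omega+c)}{k^2+s^2}\le\frac{2v}{\max(v^2,s^2)}.
$$

The last step uses $k^2+s^2\ge\max(k^2,s^2\omega^2)$.

**The factor $Y$.** We have $k'=v^{-1}$ and $|k''|=k^{-3}\le v^{-3}$. Therefore

$$
|\partial_\omega^je^{\pm ikx}|\le2\langle x\rangle^2v^{1-2j}\qquad(j=1,2).
$$

Also $|\sin kx|\le\langle x\rangle\min(1,k)\lesssim\langle x\rangle v$. Thus $\cos kx\prec\langle x\rangle^2$ and $\sin kx\prec\langle x\rangle^2v$. Since $(\omega+m(x))/k\prec v^{-1}$, we obtain $Y(x)\prec\langle x\rangle^2$.

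**Conclusion.** Multiplying these bounds gives, uniformly in $x$, $y$ and $\tau$,

$$
\rho\prec\omega^{-a}v^{-1},\qquad s^2\rho\prec\omega^{-a}v.
\tag{8}
$$

The first bound is integrable in $\omega$. By dominated convergence, (4) therefore extends to $g(\omega)=e^{-it\omega}\langle\omega\rangle^{-a}\mathbf 1_{(1,\infty)}(\omega)$. So $e^{-itD}\mathbf 1_{(1,\infty)}(D)\langle D\rangle^{-a}$ has kernel

$$
K_t(x,y)=\frac{\langle x\rangle^2\langle y\rangle^2}{2\pi}\int_1^\infty e^{-it\omega}\rho(\omega)\,d\omega .
\tag{9}
$$

By (8), $s^2\rho$ tends to zero at $\omega=1$ and at infinity. Integration by parts gives

$$
(1+is^2t)\int_1^\infty e^{-it\omega}\rho\,d\omega=\int_1^\infty e^{-it\omega}(\rho+s^2\rho')\,d\omega .
$$

Again by (8), the function $f=\rho+s^2\rho'$ satisfies the hypotheses of Lemma 4. Hence

$$
\langle x\rangle^{-2}\,|K_t(x,y)|\,\langle y\rangle^{-2}\lesssim\frac1{\langle t\rangle^{1/2}(1+s^2|t|)}.
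$$

The same bound for $(-D,-t)$ covers the negative energies. The $L^1\to L^\infty$ norm of an operator is at most the supremum of its kernel, so Theorem 1 follows. ∎

## 4. Linear weights: proof of Theorem 2

Here we use van der Corput's lemma [S, Chapter VIII, §1.2]. It states that, for a smooth real function $\phi$ on an interval $J$,

- $|\int_Je^{i\phi}|\le C\lambda^{-1}$ if $\phi'$ is monotone and $|\phi'|\ge\lambda$;
- $|\int_Je^{i\phi}|\le C\lambda^{-1/2}$ if $|\phi''|\ge\lambda$.

The constant $C$ is absolute. We also absorb factors $e^{ikx}$ into the phase, as in the Wiener algebra arguments of [EKMT] and [EKS].

We now take $k>0$ as the variable. Fix $t$. For a bounded continuous matrix function $f(k)$, define

$$
[f]=\sup_{z\in\mathbb R,\ R>0}\Big|\int_0^Re^{i(kz-t\omega)}\omega^{-3/2}f(k)\,dk\Big|.
$$

The next lemma is the standard free Klein–Gordon estimate.

**Lemma 5.** $[1]\lesssim\langle t\rangle^{-1/2}$.

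*Proof.* Since $\omega^{-3/2}$ is integrable, we may assume $|t|\ge1$. Substitute $k=\frac12(u^{-2}-u^2)$ with $0<u\le1$. Then $\omega=\frac12(u^{-2}+u^2)$, and

$$
\omega^{-3/2}|dk|=2\sqrt2\,(1+u^4)^{-1/2}du,\qquad
kz-t\omega=\phi(u):=\alpha u^{-2}+\beta u^2,
$$

where $\alpha+\beta=-t$. The amplitude is bounded and monotone. So it suffices to show $|\int_Je^{i\phi}du|\lesssim|t|^{-1/2}$ for all intervals $J\subset(0,1]$.

If $\alpha\beta\ge0$, then $|\phi''|=6|\alpha|u^{-4}+2|\beta|\ge2|t|$, and the second van der Corput bound applies.

If $\alpha\beta<0$, then $|\phi'|=2|\alpha|u^{-3}+2|\beta|u\ge2|t|u$, and $\phi''$ has at most one zero. Estimate the part $u<|t|^{-1/2}$ by its length, and apply the first van der Corput bound on the at most two remaining intervals where $\phi'$ is monotone. ∎

Let $\|b\|_*$ be the least constant such that $[fb]\le\|b\|_*[f]$ for all $f$. This quantity is subadditive and submultiplicative. Shifting $z$ shows that $\|e^{ikx}\|_*\le1$. Since $k^{-1}\sin kx=\int_0^x\cos kr\,dr$, it follows that

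$$
\|\cos kx\|_*\le1,\qquad\|\sin kx\|_*\le1,\qquad\|k^{-1}\sin kx\|_*\le|x|.
\tag{10}
$$

Integration by parts gives

$$
\|b\|_*\le\sup|b|+\int_0^\infty|\partial_kb|\,dk.
\tag{11}
$$

In particular, $\|b\|_*\le2\sup b$ if $b$ is a nonnegative monotone scalar function. The bounds derived below from (10) and (11) hold equally for the adjoint matrices.

Put $h=\langle\omega\rangle^{-a}$. As $a\ge3/2$, the function $\omega^{3/2}h=(\omega/\langle\omega\rangle)^{3/2}\langle\omega\rangle^{3/2-a}$ is a product of bounded monotone functions. Lemma 5 therefore gives

$$
\Big|\int_0^\infty e^{-it\omega}h\,b\,dk\Big|\lesssim\langle t\rangle^{-1/2}\|b\|_*.
\tag{12}
$$

With $W=Y(x)BY(y)^*$, formula (9) reads

$$
2\pi K_t(x,y)=\int_0^\infty e^{-it\omega}h\,vW\,dk.
$$

As before, it suffices to estimate $K_t$. Set $\kappa=(k^2+s^2)^{1/2}=(\omega^2-c^2)^{1/2}$. The functions

$$
v,\quad 1/\omega,\quad \omega-k,\quad \kappa/\omega,\quad k/\kappa,\quad s/\kappa
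$$

are monotone with values in $[0,1]$, so each has $\|\cdot\|_*\le2$.

**Proof of (1).** Let $p=q/\kappa$. Since $|N|=s$, we have $\|p(x)\|_*\lesssim1$. Substituting $kY=q+(\omega+M)\sin kx$ from (7) gives

$$
\begin{aligned}
vW={}&p(x)\Big(1-\frac M\omega\Big)p(y)^*+\Big(1+\frac M\omega\Big)\sin kx\,\sin ky\\
&+\frac\kappa\omega\big(p(x)\sin ky+p(y)^*\sin kx\big).
\end{aligned}
$$

Hence $\|vW\|_*\lesssim1$, and (12) gives $|K_t(x,y)|\lesssim\langle t\rangle^{-1/2}$.

**Proof of (2).** By (1) we may assume $s>0$. Then $hW$ vanishes at $k=0$ and at infinity. Since $\partial_k\omega=v$, integration by parts gives

$$
2\pi it\,K_t(x,y)=\int_0^\infty e^{-it\omega}h\Big(\partial_kW-\frac{ak}{2+k^2}W\Big)dk.
\tag{13}
$$

Write $B=vA$, where

$$
A=\omega(\omega+M)^{-1}=\frac{\omega^2}{\kappa^2}\Big(1-\frac M\omega\Big).
$$

The function $\omega^2/\kappa^2$ is monotone and at most $s^{-2}$, so $\|A\|_*\lesssim s^{-2}$. Also $v^2A=(k/\kappa)^2(1-M/\omega)$, so $\|v^2A\|_*\lesssim1$. Since $\partial_kB=\omega^{-1}A(1-v^2A)$, we conclude that

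$$
\|A\|_*+\|B\|_*+\|\partial_kB\|_*\lesssim s^{-2}.
$$

Next, with $S=k^{-1}\sin kx$,

$$
\begin{aligned}
Y(x)&=i\sigma_3\cos kx+\sin kx+(\omega-k+m)S,\\
v\,\partial_kY(x)&=-i\sigma_3\,xv\sin kx+v^2S+(1+m/\omega)(x\cos kx-S).
\end{aligned}
$$

By (10), both have $\|\cdot\|_*\lesssim\langle x\rangle$. Finally,

$$
\partial_kW=\big(v\partial_kY(x)\big)AY(y)^*+Y(x)(\partial_kB)Y(y)^*+Y(x)A\big(v\partial_kY(y)\big)^*.
$$

Thus $\|W\|_*+\|\partial_kW\|_*\lesssim s^{-2}\langle x\rangle\langle y\rangle$. The function $k/(2+k^2)$ has bounded variation, so (11), (12) and (13) yield

$$
s^2|t|\,|K_t(x,y)|\lesssim\langle t\rangle^{-1/2}\langle x\rangle\langle y\rangle.
$$

Adding the bound $|K_t(x,y)|\lesssim\langle t\rangle^{-1/2}$ proves (2). ∎

## 5. Two remarks on sharpness

**Theorem 1 fails for $a=1$.** Let $g_n(\omega)=\langle\omega\rangle^{-1}\mathbf 1_{[2,n]}(\omega)$, so that $0\le g_n(D)\le P_{ac}\langle D\rangle^{-1}$. Suppose the estimate held at $t=0$. Testing on approximate identities would then bound the continuous kernels of $g_n(D)$ at $x=y=0$, uniformly in $n$. But $Y(0)BY(0)^*\to1$ as $\omega\to\infty$, so by (4) these values grow like $\log n$.

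**The weights in (2) cannot be replaced by $\langle x\rangle^{-w}$ with $0\le w<1$.** Fix $\tau\in(0,2\pi)$. Choose $f\in C_c^\infty$ with $P_{ac}f\ne0$, and put $u(t)=e^{-itD}P_{ac}\langle D\rangle^{-a}f$. Such an estimate would give

$$
\int_{|x|\le2t}|u(t,x)|^2dx=O(t^{2w-2})\to0\qquad(t\to\infty).
$$

The equation has propagation speed one. Approximating $u(0)$ in $L^2$ by compactly supported functions therefore shows that $\int_{|x|>2t}|u(t,x)|^2dx\to0$ as well. This contradicts conservation of the $L^2$ norm.
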